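\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand\qed{\hfill$\square$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\finc}{f^{\mathrm{inc}}}
\newcommand{\pf}[1]{\smallskip\noindent{\sl Proof of #1.}}
\newcommand{\step}[1]{\smallskip\noindent{\sl Step #1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Clustering process for inelastic Boltzmann equations for hard spheres:
sticky particles limit and accretion fronts}
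\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study clusters in plane flows of the inelastic Boltzmann equation, with
velocities in three dimensions. We prove that, when the Knudsen number tends to
zero at fixed inelasticity, solutions which are even in the transverse velocity
follow the sticky particles dynamics for as long as they exist, through the
formation and the merging of clusters. The rate is explicit and depends on the
initial datum only through its second moments. The result covers every constant
restitution coefficient $e<1$, as well as visco-elastic hard spheres. We then
describe the edge of a cluster at the kinetic level. For every $e\in[0,1)$ we
construct a steady front in which a cold stream loses all its kinetic energy and
collapses, at a finite position, onto a layer of infinite density.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

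We consider a dilute gas of inelastic hard spheres in plane symmetry. Its
distribution $f(t,x,v)\ge0$ depends on one space variable $x\in\R$ and on the
velocity $v=(v_1,v_\perp)\in\R\times\R^{N-1}$, where $N\ge1$ and the physical case is
$N=3$. It obeys the Boltzmann equation
\begin{equation}\label{eqB}
\partial_tf+v_1\,\partial_xf=\frac1\eps\,Q(f,f),\qquad f(0,\cdot)=\fin,
\end{equation}
in which $\eps>0$ is the Knudsen number. Such a gas cools down, and it gathers into
dense clusters \cite{GZ}. From simulations on the line, Ben-Naim, Chen, Doolen and
Redner \cite{BCDR} conjectured that clustering is universal: on large scales, a gas
with any fixed inelasticity should move like a gas of {\em sticky particles}. This
raises two questions about \eqref{eqB}. Does it lead to the sticky particles
dynamics as $\eps\to0$, including after clusters have formed? And what is the
kinetic structure of the edge of a cluster?

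\smallskip
The mathematical theory has mostly dealt with cooling. Mischler, Mouhot and Rodriguez
Ricard \cite{MMR} built the spatially homogeneous Cauchy theory for a general class
of collision rates, which is the one we use. Haff's law and self-similar solutions
were then obtained in \cite{MM06}, and their stability at small inelasticity in
\cite{MM09}. For inhomogeneous gases, there are global solutions near vacuum
\cite{Al}, and a hydrodynamic limit for small fluctuations of a nearly elastic gas
\cite{ALT}. Neither regime contains clusters.

The closest earlier result is due to Jabin and Rey \cite{JR}. They consider a sequence
of solutions for hard rods ($N=1$, see \cite{BP}), with bounds on all the velocity
moments of the initial data, and they prove by compactness that it converges to the
sticky particles dynamics. For rods the post-collisional velocities lie between the
pre-collisional ones, so that collisions dissipate every convex function of $v$, and
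their argument is built on this structure. It is lost as soon as $N\ge2$, because a
collision can then produce a component $v_1'$ larger than both incoming ones. What
remains is the dissipation of energy. At the macroscopic level this is known to be
insufficient \cite{Bou}: two clusters which bounce off each other, with any
restitution coefficient, form a solution of the pressureless Euler system with
nonincreasing energy.

As for fronts, shock profiles of small amplitude were constructed for elastic gases
in \cite{CN,LY}, by perturbation of a Maxwellian (see \cite{ABN} for a survey).
For inelastic gases, the front ahead of a piston has been computed from hydrodynamic
equations \cite{GSG}. We know of no earlier construction for the inelastic Boltzmann
equation.

\smallskip
We answer both questions for genuine hard spheres. Three tools are involved.

\smallskip
(i) A Lyapunov functional which forbids rebounds. It is a kinetic energy weighted by
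an increasing function of the {\em momentum potential}, that is, of the total
momentum lying to the left of a point. It belongs to the family of one-dimensional
interaction functionals of Bony \cite{Bony} and Cercignani \cite{Cer} (see \cite{Zhu}
for a recent use). The idea of combining a single entropy inequality with the
potential of a conservation law is reminiscent of \cite{DOW}.

\smallskip
(ii) A bound on the density of stationary solutions which does not use entropy. A fast
particle entering a cold dense layer sets off a cascade of collisions. We show that
the cascade is incompatible with a steady state, first for thick layers and then
for thin ones.

\smallskip
(iii) A fixed point argument in a slab, in which the intensity of a counter-stream is
one of the unknowns. It is adjusted so as to hold the front at the center of the slab.

\subsection{The collision operator and the sticky particles dynamics}

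We follow \cite{MMR}. Two particles with velocities $v,v_*$ and relative velocity
$u=v-v_*$ collide at the rate $|u|$ and leave with the velocities
\[
v'=\frac{v+v_*}2+\frac{|u|}2\,z,\qquad v_*'=\frac{v+v_*}2-\frac{|u|}2\,z.
\]
The parameter $z$ is distributed according to a probability measure $\beta(u;dz)$ on
the closed unit ball, such that $\beta(-u;-dz)=\beta(u;dz)$. We write $\Ex$ for the average
in $z$, and use the shorthand $f_*=f(v_*)$, $\varphi'=\varphi(v')$, and so on. Then
$Q=Q^+-Q^-$ with
\[
\langle Q^+(f,f),\varphi\rangle=\iint |u|\,\Ex\varphi'\,ff_*,\qquad
Q^-(f,f)=\nu_f\,f,\quad \nu_f(v)=\int|u|\,f_*.
\]
Here and below, integrals without a differential are taken over the velocities. By symmetry,
\begin{equation}\label{weakQ}
\langle Q(f,f),\varphi\rangle=\frac12\iint|u|\,
\Ex\big[\varphi'+\varphi'_*-\varphi-\varphi_*\big]\,ff_*.
\end{equation}
Mass and momentum are conserved, and
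\begin{equation}\label{diss}
\langle Q(f,f),|v|^2\rangle=-\iint|u|^3\Delta(u)\,ff_*,\qquad
\Delta(u)=\frac14\,\Ex\big(1-|z|^2\big).
\end{equation}
Hard spheres in $\R^3$ with restitution coefficient $e$ correspond to
$z=\frac{1-e}2\hat u+\frac{1+e}2\sigma$, where $\hat u=u/|u|$ and $\sigma$ is uniform on the unit
sphere. In other words
\begin{equation}\label{HS}
v'=v-\frac{1+e}4\,(u-|u|\sigma),\qquad v_*'=v_*+\frac{1+e}4\,(u-|u|\sigma).
\end{equation}
If $e$ is constant, then $\Delta=(1-e^2)/8$. We denote by $\ii$ the vector $(1,0,\dots,0)$.

\smallskip
We always assume that $\fin\ge0$ and that, for some $A>0$,
\begin{equation}\label{init}
\iint\fin\,dx\,dv=1,\qquad\iint x^2\fin\,dx\,dv\le A^2,\qquad
\iint|v|^2\fin\,dx\,dv\le A^2.
\end{equation}
Let $\rho_{\rm in}=\int\fin$ and $\rho_{\rm in}U_{\rm in}=\int v_1\fin$, and set
\begin{equation}\label{Sbar}
\bar S(t,x_0)=\sup_{y\in\R}\int_{-\infty}^y\big(x_0-x-t\,U_{\rm in}(x)\big)\,
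\rho_{\rm in}(x)\,dx.
\end{equation}
The following facts are classical; see \cite{ERS,BG}, and \cite{NS} for data with only
two moments. For each $t\ge0$ there is a probability measure $\bar\rho(t)$ such that
$\bar S(t,x_0)=\int(x_0-x)_+\,\bar\rho(t,dx)$. There is a velocity field $\bar U$, with
$\int\bar U^2\bar\rho(t,dx)\le A^2$, such that
\begin{equation}\label{PE}
\partial_t\bar\rho+\partial_x(\bar\rho\bar U)=0,\qquad
\partial_t(\bar\rho\bar U)+\partial_x(\bar\rho\bar U^2)=0
\end{equation}
in the sense of distributions. The pair $(\bar\rho,\bar U)$ is the {\em sticky particles
solution} with datum $(\rho_{\rm in},U_{\rm in})$: it is the limit of finite systems of
particles which merge when they meet. Clusters are the atoms of $\bar\rho(t)$. In general
they appear in finite time, even for smooth data.

\subsection{Assumptions on the collision rate}

For the hydrodynamic limit we need one of the following two assumptions.

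\begin{itemize}
\item[{\bf H1.}] There is $\Delta_0>0$ such that $\Delta(u)\ge\Delta_0$ for all $u\ne0$.
\item[{\bf H2.}] There are $\Delta_0,a_0>0$ and $\gamma\in(0,1)$ such that, for all $u\ne0$,
\[
\Delta(u)\ge\Delta_0\min(1,|u|^\gamma),\qquad\Ex\big(1-|z_\perp|^2\big)\ge a_0.
\]
\end{itemize}

Assumption {\bf H1} holds for hard spheres with any constant $e\in[0,1)$, for hard rods,
and for the sticky collisions $z=0$ of \cite{MMR}. Assumption {\bf H2} holds with
$\gamma=1/5$ for visco-elastic hard spheres \cite{BrP}. In that model $e$ is a decreasing
function of the impact velocity $r=|u||\hat u-\sigma|/2$, and $1-e$ is of order $r^{1/5}$ for
small $r$. The first inequality then follows from
$1-|z|^2=\frac12(1-e^2)(1-\hat u\cdot\sigma)$. The second one holds because $|z_1|\ge1/4$
whenever $\sigma_1u_1\ge0$ and $|\sigma_1|\ge1/2$.

\subsection{Statement of the main results}

\begin{defin}\label{defsol}
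A {\em plane solution} on $[0,T]$ is a function $f\ge0$, even in $v_\perp$, which satisfies
\eqref{eqB} in the sense of distributions and is such that
\[
(1+x^2+|v|^2)\,f\in C\big([0,T];L^1_{x,v}\big),\qquad
(1+x^2+|v|^2)\,Q^\pm(f,f)\in L^1_{t,x,v}.
\]
\end{defin}

These conditions are only qualitative, and no estimate will depend on the corresponding norms.
We measure the distance between $\rho=\int f$ and $\bar\rho$ through the second primitive
$S-\bar S$ of their difference, where
\[
S(t,x_0)=\int(x_0-x)_+\,\rho(t,x)\,dx.
\]

\begin{theo}\label{thmA}
Let $\fin$ satisfy \eqref{init}, let $0<\eps\le1/2$, and let $f$ be a plane solution on
$[0,T]$. For $t\in[0,T]$ and $x_0\in\R$, set $\ell=|x_0|+A(1+t)$.
\begin{itemize}
\item[(i)] Under {\bf H1},
\[
0\le S(t,x_0)-\bar S(t,x_0)\le\frac{3\,\ell}{\Delta_0}\,\sqrt{\eps\log(1/\eps)}.
\]
\item[(ii)] Under {\bf H2}, there is $C=C(A,a_0,\Delta_0)$ such that
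\[
0\le S(t,x_0)-\bar S(t,x_0)\le C\,\ell\,\eps^{\frac{1-\gamma}{4(1+\gamma)}}.
\]
\item[(iii)] Assume {\bf H1} or {\bf H2}, and let $f^\eps$ be plane solutions on $[0,T]$
with the same $\fin$ and $\beta$, for a sequence $\eps\to0$. Then
$\rho^\eps(t)\to\bar\rho(t)$ narrowly for every $t\in[0,T]$, and
\[
f^\eps\,dt\,dx\,dv\ \longrightarrow\ dt\,\bar\rho(t,dx)\,\delta_{\bar U(t,x)\ii}(dv)
\quad\mbox{narrowly on }[0,T]\times\R\times\R^N.
\]
\end{itemize}
\end{theo}

\begin{rems}\rm
1. The initial datum is not assumed to be cold, smooth or small, and the constants do not
depend on $T$. The estimates thus hold across the initial layer, the first caustic and all later
collisions between clusters. For visco-elastic hard spheres the rate is $\eps^{1/6}$. For a constant
$e$ which depends on $\eps$, point (i) gives convergence of the density as soon as
$1-e\gg\sqrt{\eps\log(1/\eps)}$.

\smallskip
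2. As in \cite{JR}, the theorem is about solutions on their interval of existence. We do not prove
here that large solutions of \eqref{eqB} exist for all times.

\smallskip
3. Evenness in $v_\perp$ is a symmetry of the hard spheres equation. It says that the layers of the gas
do not slide on each other. We make no claim about flows with a transverse mean velocity.
\end{rems}

The second theorem is an existence result, and it is unconditional. A {\em stationary solution}
on an interval is a narrowly continuous family $f(x)$ of nonnegative measures on $\R^3$, with
locally bounded moments, such that
\[
\frac d{dx}\int v_1\,\varphi\,f=\langle Q(f,f),\varphi\rangle
\qquad\mbox{for all }\varphi\in C_c(\R^3).
\]
We denote by $E=\int v_1|v|^2f$ its energy flux, and by $\theta=\frac1{3\rho}\int|v-U|^2f$ its
temperature, $U$ being the mean velocity.

\begin{theo}\label{thmB}
Consider hard spheres \eqref{HS} with a constant $e\in[0,1)$. There is a stationary solution $f$ on
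$(-\infty,0)$, invariant under the rotations about the $v_1$-axis, with the following properties.
\begin{itemize}
\item[(i)] For all $x<0$, $\int v_1f=\int v_1^2f=1$. For each $k\ge2$, $\int|v|^kf$ is bounded on
$(-\infty,0)$.
\item[(ii)] As $x\to-\infty$, $f(x)$ converges narrowly, with all its moments, to the cold stream
$\delta_\ii$.
\item[(iii)] The energy flux is nonincreasing, from $E(-\infty)=1$ to $E(0^-)=0$. As $x\to0^-$, the
density $\rho(x)$ and the mass $y(x)=\int_{-1}^x\rho$ tend to $+\infty$.
\item[(iv)] There are $c,C>0$ such that, for $x$ close to $0$,
\[
c\exp(-Cy)\le E\le C\exp(-cy),\qquad c\le\rho\,\theta\le C,\qquad\theta\le CE^2.
\]
\end{itemize}
\end{theo}

\begin{rems}\rm
1. The stream is brought to rest on an infinitely dense layer at $x=0$, which bears its whole ram
pressure. This singular end cannot be avoided: by Proposition~\ref{propdown}, it occurs as soon as a steady
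flow with bounded moments has lost some of the energy flux of the stream.

\smallskip
2. Dilations give a front for any density and speed of the stream and any $\eps$, on a length scale
proportional to $\eps$. Given two streams $(\rho_\pm,U_\pm)$ with $U_->U_+$, one can place two fronts back to
back in a frame moving at any speed $U_0\in(U_+,U_-)$. The momentum flux is continuous across the layer
exactly when $\rho_-(U_--U_0)^2=\rho_+(U_+-U_0)^2$. This $U_0$ is the speed of the cluster in the sticky
particles solution of the Riemann problem.

\smallskip
3. We do not address the uniqueness or the stability of the front.
\end{rems}

\subsection{Plan of the paper}

Section~\ref{sec:lyap} contains the estimates on time-dependent solutions, in particular the Lyapunov
functional, and Section~\ref{sec:limit} deduces Theorem~\ref{thmA} from them. The other sections are
independent of these two. In Section~\ref{sec:stat} we prove {\em a priori} estimates on stationary
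solutions. In Section~\ref{sec:front} we construct a nontrivial solution as a limit of solutions in slabs. In
Section~\ref{sec:cluster} we study its two ends and complete the proof of Theorem~\ref{thmB}. The appendix
justifies a chain rule.

\section{Estimates on plane solutions}\label{sec:lyap}

In this section and the next one, $f$ is a plane solution on $[0,T]$ satisfying \eqref{init}. We set
$\TT=\partial_t+v_1\partial_x$, $M(t,x)=\int_{-\infty}^x\rho(t,y)\,dy\in[0,1]$, and
\[
D=\iint|u|^3\Delta(u)\,ff_*,\qquad D_3=\iint|u|^3ff_*,\qquad\DD=\int_0^T\!\!\int D_3\,dx\,dt.
\]
The last quantity is finite by Definition~\ref{defsol}.

\subsection{Dissipation estimates}

Let $\xi$ be either $v_1$ or $x-x_0+(t_0-t)v_1$, for some $t_0,x_0$. Then $\TT\xi=0$, and $\xi$ is a collision
invariant. Lemma~\ref{chain}, applied with $k=f$ and $g=\xi f$, gives for $\chi\in C^1(\R)$
\begin{equation}\label{bony}
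\frac d{dt}\iint\chi(M)\,\xi f\,dv\,dx=\frac12\int\chi'(M)\iint u_1(\xi-\xi_*)\,ff_*\,dx.
\end{equation}

\begin{prop}\label{propD}
Under {\bf H1} we have $\DD\le A^2\eps/\Delta_0$. Under {\bf H2}, and for $\eps\le1$, we have
$\DD\le C(A,a_0,\Delta_0)\,\eps^{1/(1+\gamma)}$.
\end{prop}

\pf{Proposition~\ref{propD}}
By \eqref{diss} the kinetic energy is at most $A^2$, and $\iint D\,dx\,dt\le A^2\eps$. This proves the first
bound. Assume now {\bf H2}. The choice $\chi(m)=m$, $\xi=v_1$ in \eqref{bony} yields Bony's estimate
\[
\int_0^T\!\!\int\iint u_1^2\,ff_*\,dx\,dt\le4A.
\]
In a collision, the transverse energy changes by $\frac12(|u|^2|z_\perp|^2-|u_\perp|^2)$, whose average is at
most $\frac12(u_1^2-a_0|u|^2)$. We test \eqref{eqB} against $|v_\perp|^2$ and obtain
\[
a_0\,\DD\le4A^2\eps+\int_0^T\!\!\int\iint|u|\,u_1^2\,ff_*\,dx\,dt.
\]
For $\delta\le1$ we have $|u|u_1^2\le\delta u_1^2+\Delta_0^{-1}\delta^{-\gamma}|u|^3\Delta(u)$. Hence
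$a_0\DD\le4A^2\eps+4A\delta+A^2\eps\,\delta^{-\gamma}/\Delta_0$, and we take $\delta=\eps^{1/(1+\gamma)}$. \qed

\subsection{A Lyapunov functional}

Fix $t_0\in(0,T]$, $x_0\in\R$ and $R>0$. For $0\le t\le t_0$ we set
\[
h=t_0-t,\qquad\xi=x-x_0+h\,v_1,\qquad G=\xi^2+h^2|v_\perp|^2.
\]
Thus $x_0+\xi$ is the position which a particle would reach at time $t_0$ by free flight. We truncate $\xi$
by means of $\tau(\xi)=R\tanh(\xi/R)$. The function $\tau$ is odd, the function $\xi^2/\tau(\xi)$ is
increasing on $\R\setminus\{0\}$, and
\begin{equation}\label{tau}
|\tau(\xi)|\le\min(|\xi|,R),\qquad|\tau''|\le\frac1R,\qquad|\tau(\xi)-\xi|\le\frac{\xi^2}{2R}.
\end{equation}
We define the truncated momentum potential $K$, and a shifted version $Z$ of it, by
\begin{align*}
K(t,x)&=-\int_{-\infty}^x\!\int\tau(\xi)\,f\,dv\,dy,\\
Z(t,x)&=K(t,x)-\sup_yK(0,y)-\frac{t_0^2}{4R\,\eps}\int_0^t\!\!\int D_3\,dy\,ds.
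\end{align*}
In particular $Z(0,\cdot)\le0$ and $Z(t,-\infty)\le0$.

\begin{prop}\label{proplyap}
For every nonnegative and nondecreasing $\psi\in C^1(\R)$, we have on $(0,t_0)$
\begin{equation}\label{lyap}
\frac d{dt}\iint\psi(Z)\,G\,f\,dv\,dx\le h^2\int\Big(\frac R2\,\psi'(Z)\,D_3-\frac1\eps\,\psi(Z)\,D\Big)\,dx.
\end{equation}
\end{prop}

\pf{Proposition~\ref{proplyap}}
We apply Lemma~\ref{chain} with $g=Gf$ and $k=-\tau(\xi)f$. It produces three terms, which we estimate in turn.

\step{1. The source of the energy.}
We have $\TT G=-2h|v_\perp|^2\le0$, and $G-h^2|v|^2$ is affine in $v$. By \eqref{diss},
$\int\TT g\le-h^2D/\eps$.

\step{2. The source of the potential.}
Since $\TT\xi=0$, we have $\int\TT k=-\eps^{-1}\langle Q(f,f),\tau(\xi)\rangle$. The pairs $(\xi,\xi_*)$ and
$(\xi',\xi_*')$ have the same midpoint and lie within $h|u|/2$ of it. By Taylor's formula and \eqref{tau},
\[
\big|\tau(\xi')+\tau(\xi'_*)-\tau(\xi)-\tau(\xi_*)\big|\le\frac{h^2|u|^2}{2R}.
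\]
Hence $|\int\TT k|\le t_0^2D_3/(4R\eps)$, by \eqref{weakQ}. The last term in the definition of $Z$
compensates for this source, so that together they make a nonpositive contribution.

\step{3. The interaction term.}
It remains to show that
\begin{equation}\label{inter}
-\iint u_1\,\tau(\xi_*)\,G\,ff_*\le\frac R2\,h^2D_3.
\end{equation}
After symmetrization, the part $\xi^2$ of $G$ contributes
\[
-\frac12\iint u_1\big(\tau(\xi_*)\,\xi^2-\tau(\xi)\,\xi_*^2\big)\,ff_*.
\]
If $\xi\xi_*>0$, the bracket equals $\tau(\xi)\tau(\xi_*)\big(\xi^2/\tau(\xi)-\xi_*^2/\tau(\xi_*)\big)$. It has the
sign of $\xi-\xi_*=hu_1$, and the contribution is nonpositive. If $\xi\xi_*\le0$, then
$|\xi|+|\xi_*|=h|u_1|$, and the bracket is at most $Rh^2u_1^2$ in absolute value. So this part is at most
$\frac R2h^2\iint|u_1|^3ff_*$.

The part $h^2|v_\perp|^2$ of $G$ contributes at most $Rh^2\iint|u_1||v_\perp|^2ff_*$. Because $f$ is even in
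$v_\perp$, we have $\iint|u_1|\,v_\perp\cdot v_{*\perp}\,ff_*=0$, and this bound equals
$\frac R2h^2\iint|u_1||u_\perp|^2ff_*$. The sum of the two bounds gives \eqref{inter}. \qed

\section{Proof of the sticky particles limit}\label{sec:limit}

\subsection{The error estimates}

\pf{points (i) and (ii) of Theorem~\ref{thmA}}
At $t=0$ we have $S=\bar S$. We prove the estimates at $(t_0,x_0)$ with $t_0>0$, in the notation of the
previous section, and with $\ell=|x_0|+A(1+t_0)$.

\step{1. The lower bound.}
Let $\chi:\R\to[0,1]$ be smooth and nonincreasing. Since $\xi-\xi_*=hu_1$, identity \eqref{bony} shows that
$-\iint\chi(M)\xi f\,dv\,dx$ is nondecreasing on $[0,t_0]$. Therefore
\[
\int\chi(M(0,x))\,(x_0-x-t_0U_{\rm in})\,\rho_{\rm in}\,dx
\le\int\chi(M(t_0,x))\,(x_0-x)\,\rho(t_0,x)\,dx\le S(t_0,x_0).
\]
We let $\chi$ tend to the indicator function of $(-\infty,M(0,y)]$ and take the supremum over $y$. This gives
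$\bar S\le S$.

\step{2. Reduction to a bound on $Z$.}
By \eqref{lyap} with $\psi=1$, and by \eqref{init},
\begin{equation}\label{Gbound}
\iint Gf(t)\,dv\,dx\le\iint G\fin\,dv\,dx\le\ell^2\qquad\mbox{for }0\le t\le t_0.
\end{equation}
From the last inequality in \eqref{tau} we deduce
\[
S(t_0,x_0)\le K(t_0,x_0)+\frac{\ell^2}{2R},\qquad\sup_yK(0,y)\le\bar S(t_0,x_0)+\frac{\ell^2}{2R}.
\]
We set $Z_0=\max(Z(t_0,x_0),0)$. As $t_0\le\ell/A$, it follows that
\begin{equation}\label{reduc}
S(t_0,x_0)-\bar S(t_0,x_0)\le Z_0+\frac{\ell^2}R\Big(1+\frac\DD{4A^2\eps}\Big).
\end{equation}
At time $t_0$ we have $G=(x-x_0)^2$ and $|\partial_xZ|\le|x-x_0|\rho$. Moreover $Z(t_0,-\infty)\le0$ and the total
mass is one. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int_0^{Z_0}\!\sqrt{\psi(s)}\,ds\le\int\sqrt{\psi(Z)}\,|x-x_0|\,\rho\,dx
\le\Big(\iint\psi(Z)\,G\,f(t_0)\,dv\,dx\Big)^{1/2}.
\end{equation}

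\step{3. Proof of (i).}
We take $\psi(s)=\exp(s/\lambda)$ with $2\lambda=R\eps/\Delta_0$. The right-hand side of \eqref{lyap} is then
nonpositive. Since $Z(0,\cdot)\le0$, \eqref{Gbound} and \eqref{CS} give
$2\lambda(\exp(Z_0/2\lambda)-1)\le\ell$, that is,
\[
Z_0\le\frac{R\eps}{\Delta_0}\log\Big(1+\frac{\Delta_0\ell}{R\eps}\Big).
\]
Let $L=\log(1/\eps)$ and $R=\ell/\sqrt{\eps L}$. Note that $\Delta_0\le1/4$ and $L\le1/\eps$. The logarithm is
thus at most $\log(1+1/\eps)\le2L$, and $Z_0\le2\ell\sqrt{\eps L}/\Delta_0$. By Proposition~\ref{propD}, the last
term of \eqref{reduc} is at most $\ell\sqrt{\eps L}/(2\Delta_0)$. This proves (i).

\step{4. Proof of (ii).}
Let $d=\max(\eps,\DD/A^2)$. We take functions $\psi$ which vanish on $\R_-$, satisfy $0\le\psi'\le1$, and
converge to $s_+$. Then \eqref{lyap} and \eqref{CS} give $\frac49Z_0^3\le\frac12R\,\ell^2d$. By \eqref{reduc},
\[
S(t_0,x_0)-\bar S(t_0,x_0)\le2\,(R\,\ell^2d)^{1/3}+\frac{2\,\ell^2d}{R\,\eps}.
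\]
For $R=\ell\,d^{1/2}\eps^{-3/4}$ the right-hand side equals $4\,\ell\,d^{1/2}\eps^{-1/4}$. We conclude with
Proposition~\ref{propD}. \qed

\subsection{Convergence of the distribution}

\pf{point (iii) of Theorem~\ref{thmA}}
By (i) or (ii), $S^\eps\to\bar S$ locally uniformly. We differentiate twice in $x_0$. Since
$\int x^2\rho^\eps\,dx\le A^2(1+t)^2$ by \eqref{Gbound}, we get $\rho^\eps(t)\to\bar\rho(t)$ narrowly for every $t$.

The measures $f^\eps\,dt\,dx\,dv$ have bounded second moments. Along a subsequence they converge narrowly to a
measure $\mu$, whose $(t,x)$-marginal is $\bar\rho$. The momenta $\int v_1f^\eps$ converge to $j=\int v_1\mu$, and
the fluxes $\int v_1^2f^\eps$ converge vaguely to a finite measure $P\ge\int v_1^2\mu$ on $(0,T)\times\R$. The
conservation laws pass to the limit:
\[
\partial_t\bar\rho+\partial_xj=0,\qquad\partial_tj+\partial_xP=0.
\]
A finite measure on $(0,T)\times\R$ whose $x$-derivative vanishes is zero. So comparison with \eqref{PE} gives
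first $j=\bar\rho\bar U$, and then $P=\bar\rho\bar U^2$. It follows that $\int(v_1-\bar U)^2d\mu=0$.

Finally, $\int v_\perp f^\eps=0$, so that $D_3\ge\rho^\eps\int|v_\perp|^3f^\eps$ by Jensen's inequality. For
$\eta,B>0$ we separate the regions $\{\rho^\eps\ge\eta\}$, $\{\rho^\eps<\eta,\ |x|\le B\}$ and $\{|x|>B\}$, and find
\[
\iiint\min(1,|v_\perp|^3)\,f^\eps\,dv\,dx\,dt\le\frac\DD\eta+2B\eta T+\frac{A^2(1+T)^2T}{B^2}.
\]
We let $\eps\to0$, then $\eta\to0$, then $B\to\infty$. By Proposition~\ref{propD}, $\mu$ is carried by
$\{v_\perp=0\}$. This identifies $\mu$, and the whole sequence converges. \qed

\section{Estimates on stationary solutions}\label{sec:stat}

From now on $N=3$, and collisions are given by \eqref{HS} with a constant $e\in[0,1)$. Constants may depend on
$e$. Let $\MM$ be the set of finite nonnegative measures on $\R^3$ which are invariant under the rotations about the
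$v_1$-axis. We give it the narrow topology, which is that of the bounded Lipschitz norm. For $g\in\MM$ we write
\[
m_w(g)=\int w(|v|)\,g,\qquad m_k(g)=\int|v|^kg,\qquad\rho_g=m_0(g).
\]
A weight $w\ge0$ is called {\em admissible} if it is nondecreasing and $w(2r)\le8w(r)$ for all $r$. For
$\alpha\in(0,1)$, we say that $g$ is {\em $\alpha$-warm} if $g(\{v_1\ge\alpha\})\ge\alpha$.

\subsection{Estimates on the gain term}

The first estimate below is a form of Carleman's bound on plane integrals of the gain term \cite{Car}. The last
one is a Povzner inequality with a small constant, in the spirit of \cite{BGP}. We set
$\varpi(v)=|v|^{-3/4}|v_1|^{-1/4}$.

\begin{lem}\label{lemgain}
Let $g\in\MM$ and $Q^+=Q^+(g,g)$. For every Borel set $I\subset\R$, every admissible $w$ and every $k\ge2$,
\begin{align}
Q^+(\{v_1\in I\})&\le2\,|I|\,\rho_g^2,\label{gain1}\\
\int w(|v|)\,\varpi\,Q^+&\le C\,\rho_g\,m_w(g),\label{gain2}\\
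\int|v|^k\,\varpi\,Q^+&\le\kappa_k\,\rho_g\,m_k(g)+C_k\,m_1(g)\,m_{k-1}(g).\label{gain3}
\end{align}
Here $C$ does not depend on $w$, and $\kappa_k\to0$ as $k\to\infty$.
\end{lem}

\pf{Lemma~\ref{lemgain}}
For fixed $v\ne v_*$, the velocity $v'$ is uniformly distributed on a sphere of radius $r\ge|u|/4$. Thus $v_1'$ is
uniformly distributed on an interval of length $2r$, which gives \eqref{gain1} and
$\Ex|v_1'|^{-5/8}\le Cr^{-5/8}$. A ball of radius $s$ contains a fraction at most $C(s/r)^2$ of the sphere, so that
$\Ex|v'|^{-15/8}\le Cr^{-15/8}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sing}
|u|\,\big(\Ex\,\varpi(v')^{5/4}\big)^{4/5}\le C.
\end{equation}
Since $|v'|\le2\max(|v|,|v_*|)$, estimate \eqref{gain2} follows.

Let $v_0'$ be the value of $v'$, for the same $\sigma$, when the smaller of the two velocities $v,v_*$ is replaced
by $0$. By \eqref{HS}, $|v'-v_0'|\le\min(|v|,|v_*|)$, and therefore
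$|v'|^k\le3|v_0'|^k+C_k|v||v_*|^{k-1}$. The energy inequality gives $|v_0'|<\max(|v|,|v_*|)$ for almost every
$\sigma$. By homogeneity, rotation invariance and dominated convergence, $(\Ex|v_0'|^{5k})^{1/5}$ is at most
$\max(|v|,|v_*|)^k$ times a constant which tends to $0$ as $k\to\infty$. H\"older's inequality and \eqref{sing}
then give \eqref{gain3}. \qed

\subsection{Moments and compactness}

As is classical for slab problems (see \cite{AN}), we use the mass variable $dy=\rho\,dx$, in which the stationary
equation reads
\begin{equation}\label{eqy}
v_1\,\partial_yf=\frac1\rho\,Q(f,f).
\end{equation}
A {\em layer} on an interval $J$ is a continuous map $f:J\to\MM\setminus\{0\}$ such that $m_5(f)$ is locally bounded,
no $f(y)$ charges the plane $\{v_1=0\}$, and \eqref{eqy} holds against all test functions in $C_c(\R^3)$. It then holds
against all continuous test functions of at most quadratic growth. Thus the fluxes $j=\int v_1f$ and $P=\int v_1^2f$ of
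a layer are constant, and $E=\int v_1|v|^2f$ satisfies
\begin{equation}\label{Eprime}
E'=-\frac{1-e^2}{8\rho}\iint|u|^3ff_*.
\end{equation}
Equation \eqref{eqy} is invariant under multiplication of $f$ by a positive constant, and under dilations of $v$.

We first study a linear problem. Let $g:[a,b]\to\MM\setminus\{0\}$ be continuous with $m_5(g)$ bounded, and consider
\begin{equation}\label{eqlin}
v_1\,\partial_yf=\frac1{\rho_g}\big(Q^+(g,g)-\nu_gf\big).
\end{equation}
The {\em incoming datum} is $\finc={\bf 1}_{v_1>0}f(a)+{\bf 1}_{v_1<0}f(b)$. On $\{v_1\ne0\}$, \eqref{eqlin} is a linear
differential equation, and by \eqref{gain1} its source does not charge $\{v_1=0\}$. Given $\finc$, it has exactly one
solution which does not charge this plane, namely
\begin{equation}\label{duh}
f(y)=\exp\big(-\Theta(y_v,y)\big)\,\finc
+\int_{[y_v,y]}\frac{\exp(-\Theta(y',y))}{|v_1|}\,\frac{Q^+(g,g)}{\rho_g}(y')\,dy'.
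\end{equation}
Here $y_v=a$ if $v_1>0$ and $y_v=b$ if $v_1<0$, the symbol $[y_v,y]$ denotes the segment joining the two points, and
\[
\Theta(y',y)=\frac1{|v_1|}\int_{[y',y]}\frac{\nu_g(v)}{\rho_g}\,dy''.
\]
A layer satisfies \eqref{duh} with $g=f$ on each compact subinterval. In the next lemma, suprema are taken over $[a,b]$,
and no constant depends on $b-a$.

\begin{lem}\label{lemlin}
Let $f$ be given by \eqref{duh}, and let $y\in[a,b]$.
\begin{itemize}
\item[(i)] For $w$ admissible and $0<\eta\le1/2$,
\begin{align*}
\int_{|v_1|\le\eta|v|}w\,f(y)&\le m_w(\finc)+C\eta^{1/4}\sup m_w(g),\\
\int_{|v_1|>\eta|v|}w\,f(y)&\le m_w(\finc)+C\eta^{-3/4}\int_a^bm_w(g)\,dy'.
\end{align*}
\item[(ii)] There is an integer $k_0\ge5$, depending only on $e$, with the following property. If $m_1(g)\le V\rho_g$ on
$[a,b]$ and $k\ge k_0$, then
\[
\int_{|v|\ge2V}|v|^kf(y)\le m_k(\finc)+\frac14\sup m_k(g)+C_kV\sup m_{k-1}(g).
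\]
\item[(iii)] If $g$ is $\alpha$-warm and $\rho_g\le B$ on $[a,b]$, there are $c,C>0$, depending on $\alpha$ and $B$, such
that for $0<s\le\alpha/2$
\[
f(y,\{|v_1|\le s\})\le Cs+\exp\Big(-\frac cs\min(y-a,b-y)\Big)\,\finc(\{|v_1|\le s\}).
\]
\end{itemize}
\end{lem}

\pf{Lemma~\ref{lemlin}}
Let $t=|y-y'|$, and suppose that $\nu_g(v)/\rho_g\ge|v|/2$ on $[a,b]$. Then $\Theta\ge t|v|/(2|v_1|)$, and the
inequality $\exp(-\Theta)\le C\Theta^{-3/4}\exp(-\Theta/2)$ gives
\begin{equation}\label{kernel}
\frac{\exp(-\Theta)}{|v_1|}\le C\,t^{-3/4}\exp\Big(-\frac{t\,|v|}{4|v_1|}\Big)\,\varpi(v).
\end{equation}
Since $\int v_\perp g=0$, Jensen's inequality gives $\nu_g/\rho_g\ge|v_\perp|$. Hence \eqref{kernel} applies when
$|v_1|\le\eta|v|$. We use \eqref{gain2} and $\int_\R|t|^{-3/4}\exp(-|t|/4\eta)\,dt=C\eta^{1/4}$ to obtain the first
inequality in (i). The second one follows from \eqref{gain2}, because $|v_1|^{-1}\le\eta^{-3/4}\varpi$ when
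$|v_1|>\eta|v|$.

In (ii) we have $\nu_g/\rho_g\ge|v|-V$, so that \eqref{kernel} applies when $|v|\ge2V$. We use $|v|\ge|v_1|$ in the
exponential, then \eqref{gain3}, and we choose $k_0$ such that $C\kappa_k\le1/4$ for $k\ge k_0$.

In (iii) we have $\nu_g/\rho_g\ge c:=\alpha^2/(2B)$ when $|v_1|\le\alpha/2$. By \eqref{gain1}, the $v_1$-marginal of
$Q^+(g,g)/\rho_g$ has a density at most $2B$. So the integral term of \eqref{duh} gives to $\{|v_1|\le s\}$ a mass at most
\[
\int_{-s}^s\int_0^\infty\frac{2B}{|v_1|}\exp\Big(-\frac{ct}{|v_1|}\Big)\,dt\,dv_1=\frac{4Bs}c.
\]
The bound on the other term is immediate. \qed

\medskip
We take $g=f$ and a small fixed $\eta$ in (i), and we absorb the supremum in the left-hand side. For $w=|v|^2$ we may also
bound the integral over $\{|v_1|>\eta|v|\}$ by $P/\eta^2$. This gives the following estimates.

\begin{cor}\label{corsup}
For a layer on $[a,b]$ and an admissible weight $w$,
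\[
\sup m_w\le C\Big(m_w(\finc)+\int_a^bm_w\,dy\Big),\qquad\sup m_2\le C\big(m_2(\finc)+P\big),
\]
where $C$ depends only on $e$.
\end{cor}

We shall also use the following consequence of the theorems of Ascoli and Prokhorov. Consider a family of maps $f$ from a
compact interval to $\MM$ such that, uniformly in the family and on the interval:
\begin{itemize}
\item[(a)] $\rho+m_5$ is bounded;
\item[(b)] $f(\{|v_1|\le s\})\to0$ as $s\to0$;
\item[(c)] $\int\varphi f$ is Lipschitz for each $\varphi\in C_c(\{v_1\ne0\})$.
\end{itemize}
Then the maps are continuous, and the family is relatively compact for uniform convergence. Along a convergent sequence the
moments of order less than $5$ converge, and the limit does not charge $\{v_1=0\}$. Moreover $\nu_f$ converges locally uniformly
and $Q^+(f,f)$ converges narrowly, because $|u|\,\Ex\varphi'$ is continuous in $(v,v_*)$, with at most linear growth, when $\varphi$
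is bounded and continuous. For layers, (b) follows from Lemma~\ref{lemlin}~(iii), and (c) from the equation tested against
$\varphi/v_1$. We obtain:

\begin{cor}\label{corcomp}
Let $f_n$ be layers on intervals which exhaust $\R$. Assume that on each compact interval, for $n$ large, $\rho+m_5$ is bounded
and $f_n$ is $\alpha$-warm, uniformly in $n$. Then a subsequence converges locally uniformly to a layer on $\R$.
\end{cor}

\subsection{Estimate on the density}

When $\rho$ is large and $m_2$ is bounded, most particles are almost at rest. We therefore introduce the operator which describes
collisions with a particle at rest:
\[
\LL\varphi(v)=|v|\,\Ex\big[\varphi(v')+\varphi(v_*')-\varphi(v)\big]\Big|_{v_*=0},\qquad\mbox{for }\varphi(0)=0.
\]
Let $|v|=1$ and $v_*=0$. Then $v'+v_*'=v$, and for almost every $\sigma$ the vectors $v',v_*'$ are not collinear and have norm less
than one. Thus $\Ex(|v'|+|v_*'|)>1$, and we can fix $p\in(1,2)$ such that
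\[
\lambda_0:=\Ex\big(|v'|^p+|v_*'|^p\big)-1>0.
\]
By \eqref{HS}, the numbers $v\cdot v'$ and $v\cdot v_*'$ are nonnegative, and their sum is one. Hence
\[
\lambda_1:=1-\Ex\big(v\cdot v'\,|v'|^{p-1}+v\cdot v_*'\,|v_*'|^{p-1}\big)>0.
\]
Homogeneity and rotation invariance give, for all $v$,
\begin{equation}\label{eigen}
\LL\big(|v|^p\big)=\lambda_0\,|v|^{p+1},\qquad\LL\big(v_1|v|^{p-1}\big)=-\lambda_1\,v_1|v|^p.
\end{equation}
The first identity expresses the growth of the cascade. We set $\ell_0=2\pi/\sqrt{\lambda_0\lambda_1}$.

\begin{lem}\label{lemcasc}
Let $\varphi$ be locally Lipschitz, with $\varphi(0)=0$ and $|\nabla\varphi|\le\kappa|v|^{p-1}$. For $f\in\MM\setminus\{0\}$ with
$m_3(f)<\infty$,
\[
\Big|\frac1\rho\langle Q(f,f),\varphi\rangle-\int\LL\varphi\,f\Big|\le C\kappa\,m_2^{(1+p)/2}\rho^{(1-p)/2}.
\]
\end{lem}

\pf{Lemma~\ref{lemcasc}}
Let $H(v,v_*)=|u|\,\Ex[\varphi'+\varphi_*'-\varphi-\varphi_*]$. This function is symmetric, and $H(v,0)=\LL\varphi(v)$. If
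$|v_*|\le|v|$, all the velocities involved have norm at most $2|v|$, and they move by at most $2|v_*|$ when $v_*$ is replaced by $0$.
Therefore
\[
|H(v,v_*)-\LL\varphi(v)|+|\LL\varphi(v_*)|\le C\kappa\,|v|^p|v_*|.
\]
By \eqref{weakQ}, the quantity to be estimated is at most $C\kappa\,m_1m_p/\rho$. We conclude by H\"older's inequality. \qed

\begin{prop}\label{propdens}
For $B>0$ and $\alpha\in(0,1)$ there is $C(B,\alpha)$ with the following property. Let $f$ be a layer on $[a,b]$ such that
$\sup m_2\le B$ and $m_0(\finc)+m_1(\finc)\le B$, and let $y_0\in[a,b]$. If $f$ is $\alpha$-warm on
$[y_0-\ell_0,y_0+\ell_0]\cap[a,b]$, then $\rho(y_0)\le C(B,\alpha)$.
\end{prop}

\pf{Proposition~\ref{propdens}}
Constants depend on $B$ and $\alpha$.

\step{1. There is no thick dense layer.}
Suppose that $f$ is $\alpha$-warm and that $\rho\ge\Lambda$ on an interval $[y_1,y_1+\ell_0]$. Let $W=\int v_1^2|v|^{p-1}f$ and
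$Y=\int v_1|v|^pf$, and write $O$ for any quantity bounded by $C\Lambda^{(1-p)/2}$. By \eqref{eqy}, \eqref{eigen} and
Lemma~\ref{lemcasc},
\[
W'=-\lambda_1Y+O,\qquad Y'=\lambda_0\,m_{1+p}+O\ge\lambda_0W+O.
\]
The function $\chi=\sin^2(\pi(y-y_1)/\ell_0)$ vanishes with its derivative at both ends of the interval. Two integrations by parts give
\[
\int\chi''W\,dy=-\lambda_1\int\chi Y'\,dy+O\le-\lambda_0\lambda_1\int\chi W\,dy+O.
\]
Since $\chi''+\lambda_0\lambda_1\chi=\lambda_0\lambda_1/2$, we get $\int W\,dy\le C\Lambda^{(1-p)/2}$. But $W\ge\alpha^{2+p}$, so
$\Lambda\le C$.

Consequently $y_0$ lies in an interval $J\subset[y_0-\ell_0,y_0+\ell_0]\cap[a,b]$, each end of which is either an end of $[a,b]$ or a
point where $\rho\le C$. Since $m_1\le\sqrt{B\rho}$, the incoming datum on $J$ satisfies $m_0(\finc)+m_1(\finc)\le C$. It is enough to
bound $\rho$ on $J$.

\step{2. The balance of slow particles.}
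For $s\in(0,1)$, let $\varphi_s=\min(1,(|v|/s)^p)$, and set on $J$
\[
\mu=\int|v|\,\varphi_s\,f,\qquad q=\frac1\rho\langle Q(f,f),\varphi_s\rangle.
\]
The weight $|v|\varphi_s$ is admissible, and $\alpha^{2+p}\le\mu\le\min(\sqrt{B\rho},B/s)$. We claim that
\begin{equation}\label{three}
q\ge\lambda_0\,\mu-C_s\,\rho^{(1-p)/2},\qquad q\ge-3\mu,\qquad q\ge-4s\rho.
\end{equation}
Indeed $\varphi_s(tv)\ge t^p\varphi_s(v)$ for $0\le t\le1$, so that $\LL\varphi_s\ge\lambda_0|v|\varphi_s$, and the first bound follows
from Lemma~\ref{lemcasc}. For the second one we drop the gain term and use
$|u|\varphi_s(v)\le2|v|\varphi_s(v)+|v_*|\varphi_s(v_*)$. For the third one we write $q=-\rho^{-1}\langle Q(f,f),1-\varphi_s\rangle$ and
use \eqref{gain1}, as $1-\varphi_s$ is supported in $\{|v|\le s\}$.

On the other hand $q=-\frac d{dy}\int v_1(1-\varphi_s)f$. When we integrate over $J$, the outgoing particles contribute with a negative
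sign, so that $\int_Jq\,dy\le s\,m_0(\finc)\le Cs$. For $1\le\Lambda_0<\Lambda$, we use the three bounds \eqref{three} on the sets
$\{\rho>\Lambda\}$, $\{\Lambda_0<\rho\le\Lambda\}$ and $\{\rho\le\Lambda_0\}$ respectively. We obtain
\begin{equation}\label{bal1}
\lambda_0\int_{\rho>\Lambda}\mu\,dy\le C_s\Lambda^{(1-p)/2}+3\,\big|\{\Lambda_0<\rho\le\Lambda\}\big|\,\sup\mu+Cs\Lambda_0.
\end{equation}
Corollary~\ref{corsup} gives, with a constant independent of $s$,
\begin{equation}\label{bal2}
\sup\mu\le C\Big(\sqrt{\Lambda_0}+\big|\{\Lambda_0<\rho\le\Lambda\}\big|\,\sup\mu+\int_{\rho>\Lambda}\mu\,dy\Big).
\end{equation}

\step{3. There is no thin dense layer.}
Suppose that the proposition fails. Then there are layers $f_n$ on intervals $J_n$ as in Step~1, with uniform constants, such that
$\sup\rho_n\to\infty$. After an extraction, $|\{\rho_n>\Lambda\}|$ converges to some $d(\Lambda)$ for each integer $\Lambda$. The sequence
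$d(\Lambda)$ is nonincreasing. Let $d_\infty$ be its limit, and let $\eta(\Lambda_0)=d(\Lambda_0)-d_\infty$, which tends to $0$ as
$\Lambda_0\to\infty$. We set
\[
\Sigma(s)=\limsup_n\,\sup\mu_n\le B/s,\qquad I(s)=\lim_{\Lambda\to\infty}\limsup_n\int_{\rho_n>\Lambda}\mu_n\,dy.
\]
We let $n\to\infty$ and then $\Lambda\to\infty$ in \eqref{bal1} and \eqref{bal2}. For each integer $\Lambda_0\ge1$ this gives
\[
\lambda_0I(s)\le3\eta(\Lambda_0)\Sigma(s)+Cs\Lambda_0,\qquad
\Sigma(s)\le C\big(\sqrt{\Lambda_0}+\eta(\Lambda_0)\Sigma(s)+I(s)\big).
\]
We insert the first inequality in the second one, for one large value of $\Lambda_0$. It follows that $\Sigma(s)$ is bounded independently
of $s$. We return to the first inequality, and let $s\to0$ and then $\Lambda_0\to\infty$. We find that $I(s)\to0$ as $s\to0$. Since
$I(s)\ge\alpha^{2+p}d_\infty$, we conclude that $d_\infty=0$.

Finally, Corollary~\ref{corsup} with $w=1$ gives
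\[
\sup\rho_n\le C\big(\Lambda+|\{\rho_n>\Lambda\}|\,\sup\rho_n\big).
\]
We choose $\Lambda$ such that $C\,d(\Lambda)<1/2$. Then $\sup\rho_n$ is bounded, which is a contradiction. \qed

\section{Construction of the front}\label{sec:front}

\subsection{The problem in a slab}

We locate the front by means of the energy flux in the frame of the stream,
\[
\Psi=\int v_1\,|v-\ii|^2f=E-2P+j.
\]
It is nonincreasing along any layer.

\begin{prop}\label{propslab}
For each integer $n\ge k_0$ there are $\lambda\in(0,2)$ and a layer $f$ on an interval $[a,b]$, with $a<0<b$, such that
$\finc=\delta_\ii+\lambda\,\delta_{-\ii}$, the moment $m_n$ is bounded, and
\begin{equation}\label{pin}
\Psi(0)=-\frac14,\qquad\frac34\le j\le1,\qquad1\le P\le\frac{17}{16}.
\end{equation}
Moreover
\begin{equation}\label{length}
\int_a^0\frac{(1+\rho+m_1)^2}\rho\,dy=\int_0^b\frac{(1+\rho+m_1)^2}\rho\,dy=n.
\end{equation}
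\end{prop}

\pf{Proposition~\ref{propslab}}

\step{1. An invariant set.}
Let $\alpha=\exp(-2n)$. Let $X$ be the closed convex set of continuous maps $g:[-n,n]\to\MM$ such that, at every point,
\[
g\ge\alpha\,\delta_\ii,\qquad\rho_g+m_1(g)\le R_1,\qquad m_n(g)\le R_2.
\]
The constants $R_1,R_2$ are chosen below. For $g\in X$ and $\lambda\in[0,2]$, we set $\omega_g=(1+\rho_g+m_1(g))^{-2}$, and we let
$f=F(g,\lambda)$ be the solution of
\begin{equation}\label{eqr}
v_1\,\partial_rf=\omega_g\big(Q^+(g,g)-\nu_gf\big)\quad\mbox{on }[-n,n],\qquad\finc=\delta_\ii+\lambda\,\delta_{-\ii}.
\end{equation}
In the variable $y=\int_0^r\omega_g\rho_g\,dr'$ this is \eqref{eqlin}, so $f$ is given by \eqref{duh}. Since $\omega_g\nu_g(\ii)\le1$, we
have $f\ge\alpha\delta_\ii$. For $w=1+|v|$ we have $\int m_w(g)\,dy\le2n$. So Lemma~\ref{lemlin}~(i), with a small fixed $\eta$, gives
\[
\rho_f+m_1(f)\le\tfrac12R_1+Cn.
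\]
We choose $R_1$ large enough for this to be at most $R_1$. We then apply Lemma~\ref{lemlin}~(ii) with $V=R_1/\alpha$, together with
$m_{n-1}\le\delta m_n+\delta^{1-n}m_0$ for a small $\delta$. It gives $m_n(f)\le\frac12R_2+C(n,R_1)$, which is at most $R_2$ if $R_2$ is large
enough.

\step{2. A fixed point.}
The maps $F(g,\lambda)$ satisfy conditions (a), (b), (c) of Section~\ref{sec:stat} uniformly. Indeed (a) was just proved, (b) follows from
Lemma~\ref{lemlin}~(iii), and (c) from \eqref{eqr}. They thus form a relatively compact subset of $X$. If $(g_i,\lambda_i)\to(g,\lambda)$, any
limit point of $F(g_i,\lambda_i)$ solves \eqref{eqr} and does not charge $\{v_1=0\}$, so it equals $F(g,\lambda)$. Hence $F$ is continuous. So is
$g\mapsto\Psi_g(0)$, because $n>3$. Let $\Pi$ be the projection of $\R$ onto $[0,2]$. By Schauder's theorem, the map
\[
(g,\lambda)\longmapsto\Big(F(g,\lambda),\ \Pi\big(\lambda+\Psi_g(0)+\tfrac14\big)\Big)
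\]
has a fixed point $(f,\lambda)$ in $X\times[0,2]$. In the variable $y$, $f$ is a layer on an interval $[a,b]$ and satisfies \eqref{length}.

\step{3. The value of $\Psi(0)$.}
On $\{v_1>0\}$ we have $f(a)=\delta_\ii$. Therefore
\[
\int_{v_1<0}|v_1|\,|v-\ii|^2f(a)=-\Psi(a)\le-\Psi(0).
\]
On $\{v_1<0\}$ we have $|v-\ii|^2\ge\max(1,4|v_1|)$. Computing $j$ and $P$ at $y=a$, we find
\begin{equation}\label{jP}
0\le1-j\le-\Psi(0),\qquad0\le P-1\le-\tfrac14\Psi(0).
\end{equation}
If $\lambda=0$, then $f(b)$ is carried by $\{v_1>0\}$, so that $\Psi(0)\ge\Psi(b)\ge0$. But the fixed point relation for $\lambda$ requires
$\Psi(0)\le-1/4$ in this case. If $\lambda=2$, computing $P$ at $y=b$ gives $P\ge2$, so that $\Psi(0)\le-4$ by \eqref{jP}. But the fixed point
relation requires $\Psi(0)\ge-1/4$ in this case. Hence $0<\lambda<2$ and $\Psi(0)=-1/4$, and \eqref{pin} follows from \eqref{jP}. \qed

\subsection{Passage to the whole line}

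\begin{prop}\label{propline}
There is a layer $f$ on $\R$ with $j=P=1$ such that:
\begin{itemize}
\item[(i)] $f(0)$ is not a multiple of a Dirac mass, and $m_k$ is bounded on $\R$ for each $k\ge2$;
\item[(ii)] on $(-\infty,0]$, $\rho$ is bounded and $f$ is $\alpha$-warm for some $\alpha$;
\item[(iii)] $m_3(y)\ge c\exp(-Cy)$ for $y\ge0$, with $c,C>0$.
\end{itemize}
\end{prop}

\pf{Proposition~\ref{propline}}
Let $f_n$ be the layer on $[a_n,b_n]$ given by Proposition~\ref{propslab}. The constants below do not depend on $n$.

\step{1. Moments.}
By \eqref{pin} we have $\rho\ge j^2/P\ge1/2$, and by Corollary~\ref{corsup} we have $m_2\le C$. Hence
$m_1/\rho\le\sqrt{m_2/\rho}\le V$ for some constant $V$. For $k_0\le k\le n$, Lemma~\ref{lemlin}~(ii) gives
\[
\sup m_k\le(2V)^{k-2}\sup m_2+3+\tfrac14\sup m_k+C_kV\sup m_{k-1}.
\]
Since $m_{k-1}\le\delta m_k+\delta^{3-k}m_2$, we get $\sup m_k\le C_k$. By interpolation this holds for $2\le k\le n$.

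\step{2. Warm particles.}
For $y\le0$ we have $E(y)\ge E(0)=\Psi(0)+2P-j\ge3/4$. Let $\Omega=\{v_1\ge\delta,\ |v|\le1/\delta\}$. Then
$E\le\delta(m_2+m_4)+\delta^{-3}f_n(\Omega)$. We fix $\delta$ small and obtain $f_n(y,\Omega)\ge c$ for $y\le0$. On $\Omega$ we have
$\nu_{f_n}/(\rho\,v_1)\le(|v|+V)/\delta\le C$. So \eqref{duh} on $[0,b_n]$ gives
\begin{equation}\label{warm}
f_n(y,\Omega)\ge c\exp\big(-C\max(y,0)\big)\qquad\mbox{for all }y\in[a_n,b_n].
\end{equation}

\step{3. The limit.}
By \eqref{warm} and Proposition~\ref{propdens}, for each $y_1$ the density is bounded on $[a_n,b_n]\cap(-\infty,y_1]$, uniformly in $n$. So is the
integrand in \eqref{length}. It follows that $a_n\to-\infty$ and $b_n\to+\infty$. By Corollary~\ref{corcomp}, a subsequence converges to a layer $f$
on $\R$. It inherits the bounds of Step~1, the bound on the density, \eqref{pin}, and \eqref{warm} since $\Omega$ is closed. This gives (ii) and (iii).
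A multiple of a Dirac mass with $j>0$ has $\Psi\ge0$, so \eqref{pin} gives (i). Finally we multiply $f$ by a constant and dilate $v$ to achieve
$j=P=1$. \qed

\section{Study of the clustering process}\label{sec:cluster}

We first show that a layer which has lost some energy flux must collapse.

\begin{prop}\label{propdown}
Let $f$ be a layer on $[y_1,+\infty)$ with $j=P=1$, such that $E$ is bounded from below and $E(y_1)<1$. There are $c,C>0$ such that, for $y\ge y_1$,
\[
c\int_y^\infty m_3\,dy'\le E(y)\le C\exp(-cy),\qquad\rho(y)\ge c\,E(y)^{-2}.
\]
In particular the physical thickness $\int_{y_1}^\infty dy/\rho$ is finite.
\end{prop}

\pf{Proposition~\ref{propdown}}
We have $\rho\ge j^2/P=1$, and the mean velocity is $\ii/\rho$. Let $w=v-\ii/\rho$ and $n_3=\int|w|^3f$. By \eqref{Eprime} and Jensen's inequality,
$E'\le-\frac{1-e^2}8n_3$. Moreover $m_3\le4n_3+4\rho^{-2}$.

We claim that $\rho^{-2}\le Cn_3$. Choose $\eta>0$ such that $(1+\eta)^{-2}>E(y_1)$. If $\rho\ge1+\eta$, the claim follows from
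\[
1-\frac1\rho=\int w_1^2f\le\rho^{1/3}n_3^{2/3}.
\]
If $\rho\le1+\eta$, we expand
\[
E=\frac1{\rho^2}+\frac1\rho\int(2w_1^2+|w|^2)\,f+\int w_1|w|^2f\ge\frac1{\rho^2}-n_3.
\]
This gives $n_3\ge(1+\eta)^{-2}-E(y_1)>0$, and the claim follows again.

Therefore $E'\le-c\,m_3\le-c\,|E|$. If $E$ were negative at some point, it would tend to $-\infty$. So $E$ is nonnegative and decays exponentially, and
$E(y)\ge c\int_y^\infty m_3\,dy'$.

Next, let $\Phi=\int|v_1|^3f\le m_3$. We test \eqref{eqy} against $v_1|v_1|$, and we use $m_1m_2\le\rho\,m_3$, to get $|\Phi'|\le Cm_3$. Since $\Phi$ is
integrable at $+\infty$, this gives $\Phi(y)\le C\int_y^\infty m_3\,dy'\le CE(y)$. Finally $1=P\le\rho^{1/3}\Phi^{2/3}$, so that
$\rho\ge\Phi^{-2}\ge cE^{-2}$. \qed

\medskip
\pf{Theorem~\ref{thmB}}
Let $f$ be the layer of Proposition~\ref{propline}. Its energy flux is bounded and nonincreasing.

\step{1. The upstream end.}
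Let $y_n\to-\infty$. By Corollary~\ref{corcomp}, a subsequence of the translates $f(\cdot+y_n)$ converges to a layer on $\R$. The energy flux of this layer
is constant. By \eqref{Eprime}, it is at each point a multiple of a Dirac mass, which lies on the axis by symmetry. Since $j=P=1$, it is $\delta_\ii$. Thus
$f(y)\to\delta_\ii$ as $y\to-\infty$. All the moments converge because they are all bounded, and in particular $\rho\to1$ and $E\to1$.

\step{2. The downstream end.}
Since $f(0)$ is not a multiple of a Dirac mass, $E'(0)<0$, and so $E(1)<1$. Proposition~\ref{propdown} applies with $y_1=1$. Together with
Proposition~\ref{propline}~(iii), it gives for $y\ge1$
\[
c\exp(-Cy)\le E\le C\exp(-cy),\qquad\rho\ge cE^{-2}.
\]
We also have $1-1/\rho\le3\rho\theta\le m_2\le C$. Hence $c\le\rho\theta\le C$ and $\theta\le CE^2$ for large $y$.

\step{3. Return to the physical variable.}
The function $x(y)=-\int_y^\infty dy'/\rho$ is a $C^1$ diffeomorphism from $\R$ onto $(-\infty,0)$, by Steps~1 and~2. In the variable $x$, \eqref{eqy} becomes
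$v_1\partial_xf=Q(f,f)$, and $y$ differs from $\int_{-1}^x\rho$ by a constant. Points (i) to (iv) follow. \qed

\appendix
\section*{Appendix: A chain rule for transported densities}
\addcontentsline{toc}{section}{Appendix: A chain rule for transported densities}
\renewcommand{\thetheo}{A.\arabic{theo}}
\setcounter{theo}{0}

Recall that $\TT=\partial_t+v_1\partial_x$. Let $\mathcal X$ be the space of functions $g\in C([0,T];L^1_{x,v})$ such that $\TT g\in L^1_{t,x,v}$, with the norm
$\|g\|=\|g(0)\|_{L^1}+\|\TT g\|_{L^1}$.

\begin{lem}\label{chain}
Let $g,k\in\mathcal X$. Then $\int_0^T\!\int\iint|u_1|\,|g|\,|k_*|\,dx\,dt\le\|g\|\,\|k\|$. Let moreover $\psi\in C^1(\R)$, $b\in W^{1,1}(0,T)$, and
$Z(t,x)=\int_{-\infty}^x\int k\,dv\,dy-b(t)$. Then $t\mapsto\iint\psi(Z)\,g\,dv\,dx$ is absolutely continuous, and its derivative is
\[
\int\psi(Z)\Big(\int\TT g\Big)dx
+\int\psi'(Z)\Big(\int_{-\infty}^x\!\int\TT k\,dv\,dy-b'\Big)\Big(\int g\Big)dx
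+\int\psi'(Z)\iint u_1\,g\,k_*\,dx.
\]
\end{lem}

\pf{Lemma~\ref{chain}}
Integration along characteristics gives $|g(t,x,v)|\le g^\sharp(x-tv_1,v)$ with $\|g^\sharp\|_{L^1}\le\|g\|$, and likewise for $k$. The change of variables
$(t,x)\mapsto(x-tv_1,x-tv_{*1})$ has Jacobian $|u_1|$. This proves the first assertion.

Suppose that $b$ is smooth and that $g(0)$, $k(0)$, $\TT g$, $\TT k$ are smooth with compact support. Then
\[
\TT Z=\int(v_1-v_{*1})\,k_*\,dv_*+\int_{-\infty}^x\!\int\TT k\,dv\,dy-b',
\]
and the formula follows by integrating $\TT(\psi(Z)g)$ in $x$ and $v$. Such functions are dense in $\mathcal X$ and in $W^{1,1}(0,T)$. Under this approximation
$Z$ converges uniformly, $g$ converges in $L^\infty_tL^1_{x,v}$, and $\int_{-\infty}^x\int\TT k-b'$ converges in $L^1_tL^\infty_x$. By the first assertion,
$u_1gk_*$ converges in $L^1$. So each term of the formula, integrated in time, passes to the limit. \qed

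\end{document}
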